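\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\SU{{\mathrm{SU}}}
\newcommand\U{{\mathrm{U}}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ha{{\mathcal H}}
\newcommand\ff[2]{(#1)^{\underline{#2}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand\rmk[1]{\medskip\par\noindent{\em #1. }\ignorespaces}

\title[Spherical functions of the complex projective plane]
{\sc An elementary computation of the matrix valued spherical functions
of the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short determination of all irreducible spherical functions of the
pair $(\SU(3),\U(2))$, of arbitrary type. Each of them is a Taylor coefficient
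of one explicit harmonic polynomial, and this gives a closed formula on the
whole group. A first order difference identity then shows that the entries are
generalized hypergeometric functions ${}_{d+2}F_{d+1}$, with the parameters
conjectured by Gr\"unbaum, Pacharoni and Tirao. No differential equation is
solved, and all types are treated at once. We also recover the two systems of
ordinary differential equations found by these authors, and the
characterization of the spherical functions among their solutions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G=\SU(3)$ and $K={\mathrm S}(\U(2)\times\U(1))$, so that
$G/K=P_2(\CC)$. The irreducible spherical functions of this pair are the subject
of the paper \cite{GPT} by Gr\"unbaum, Pacharoni and Tirao. Our purpose is to
compute them by elementary algebra.

We write an element of $G$ in blocks, with $A$ of size $2\times2$, and put
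$$g=\begin{pmatrix}A&\xi\\ \eta&g_{33}\end{pmatrix},\qquad B=\xi\eta .$$
For a $2\times2$ matrix $M$ let $\widetilde M=J^{-1}\overline MJ$, where
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. An element
$\kappa\in K$ is determined by its block $A\in\U(2)$. The irreducible
representations $\pi=\pi_{n,\ell}$ of $K$ are indexed by
$(n,\ell)\in\ZZ\times\ZZ_{\ge0}$. We take for $V_\pi$ the homogeneous
polynomials of degree $\ell$ in a row vector $z=(z_1,z_2)$, with
$$(\pi(\kappa)f)(z)=(\det A)^nf(zA).$$
This space has the basis $u_i=z_1^{\ell-i}z_2^i$, $0\le i\le\ell$. It is also
spanned by the powers $(z\zeta)^\ell$, where $\zeta\in\CC^2$ is a column vector.

Given $(n,\ell)$, let $S$ be the set of all $(w,k)\in\ZZ^2$ with $w\ge0$,
$0\le k\le\ell$ and $w+n+k\ge0$. Throughout the paper
$$a=\ell-k,\quad \nu=n+k,\quad v=w+\nu,\quad N=v+\ell+1,\quad n_i=n+\ell-i,$$
and $1/x!=0$ for negative integers $x$. To $(w,k)\in S$ we attach the disk
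polynomial $R(u,u')=\sum_{j\ge0}R_j\,u^j\,u'^{\,\nu+j}$, where
$$R_j=C\,\frac{(-1)^j\,(N+j)!}{(w-j)!\,j!\,(\nu+j)!},\qquad
C=\frac{(-1)^w\,w!}{(w+\ell+1)!}\binom N{\ell+1}^{-1}.$$
We put $R^{(r,s)}=\partial_u^r\partial_{u'}^sR/(r!\,s!)$.

\begin{thm}\label{main1}
Up to equivalence, the irreducible spherical functions of type $(n,\ell)$ are
the pairwise inequivalent functions $\Phi_{w,k}:G\to\End(V_\pi)$, $(w,k)\in S$,
given by
\begin{multline}\label{closed}
\Phi_{w,k}(g)\,(z\zeta)^\ell=\sum_{r=0}^{a}\sum_{s=0}^{k}\binom ar\binom ks
R^{(r,s)}(g_{33},\overline g_{33})\\
\times(zA\zeta)^{a-r}(zB\zeta)^r(z\widetilde A\zeta)^{k-s}(z\widetilde B\zeta)^s .
\end{multline}
\end{thm}

The two families exhibited in Section 2 of \cite{GPT} are the cases $k=w=0$ and
$k=v=0$ of this formula. For the next statement let
$$g_\theta=\begin{pmatrix}\cos\theta&0&\sin\theta\\0&1&0\\
-\sin\theta&0&\cos\theta\end{pmatrix},\qquad t=\cos^2\theta,\qquad
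0\le\theta\le\frac\pi2 .$$
These elements represent the double cosets of $K$ in $G$. We shall see that
$\Phi_{w,k}(g_\theta)$ is diagonal. As in \cite{GPT}, we define
$H_{w,k}=(h_0,\dots,h_\ell)$ by
$$\Phi_{w,k}(g_\theta)\,u_i=t^{n_i/2}h_i(t)\,u_i .$$
For integers $\alpha,\beta,\gamma$ with $\beta\ge0$ and a polynomial $P$ we write
$$\langle\alpha,\beta,\gamma;P\rangle=\sum_{j\ge0}
\frac{(-1)^j\,(\beta+j)!}{(\alpha-j)!\,j!\,(\gamma+j)!}\,P(j)\,t^j .$$

\begin{thm}\label{main2}
Let $m=\min(i,k)$ and $d=\ell-|i-k|$. Then
$$h_i=C\,\langle w+m,\,N-m,\,n_i;\,P_i\rangle,$$
where the polynomial $P_i$, given by \eqref{Pi}, has degree exactly $d$. In
particular, if $n_i\ge0$ and $h_i(0)\ne0$, then
\begin{equation}\label{pFq}
h_i(t)=h_i(0)\;{}_{d+2}F_{d+1}\left(\begin{smallmatrix}
-w-m,\;w+n+\ell+k+2-m,\;s_1+1,\,\dots,\,s_d+1\\[2pt]
n+\ell-i+1,\;s_1,\,\dots,\,s_d\end{smallmatrix};t\right),
\end{equation}
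where $-s_1,\dots,-s_d$ are the zeros of $P_i$. In every case $h_i$ is a monomial
in $t$ times a terminating series
${}_{d'+2}F_{d'+1}$, $d'\le d$, whose last $d'$ pairs of parameters differ by one.
\end{thm}

Here $(s+1)_j/(s)_j$ always stands for $(s+j)/s$, as in \cite{GPT}. Finally, put
$b_i=(i+1)(\ell-i)$, so that $b_{-1}=b_\ell=0$. For a vector function
$H=(h_0,\dots,h_\ell)$ of $t$ let
\begin{align*}
(D_1H)_i&=t(1-t)h_i''+\bigl(n_i+1-(n_i+2)t\bigr)h_i',\\
(D_2H)_i&=-th_i'+\frac{b_i(h_{i+1}-h_i)+t\,b_{i-1}(h_{i-1}-h_i)}{1-t},\\
(D_3H)_i&=b_i(th_i'-h_{i+1}')
+b_{i-1}\bigl(t(h_{i-1}'-h_i')+(n_i+1)(h_{i-1}-h_i)\bigr).
\end{align*}
The operators $D$ and $E$ of \cite[Section 10]{GPT} are $D=D_1+D_2$ and
$$(EH)_i=(n-\ell+3i)(D_1H)_i+(n+2\ell-3i)(D_2H)_i+3(D_3H)_i,$$
as one sees on collecting terms and using $b_i-b_{i-1}=\ell-2i$.

\begin{thm}\label{main3}
The function $H=H_{w,k}$ satisfies $H(1)=(1,\dots,1)$, $DH=\lambda H$ and
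$EH=\mu H$, with
\begin{equation}\label{eig}
\begin{split}
\lambda&=-w(w+n+\ell+k+2)-k(n+k+1),\\
\mu&=\lambda(n-\ell+3k)-3k(\ell-k+1)(n+k+1).
\end{split}
\end{equation}
Conversely, let $H$ be a joint eigenfunction of $D$ and $E$, of class $C^2$ on
$(0,1)$, such that every $t^{n_i/2}h_i$ is bounded. Then $H$ is a multiple of
exactly one $H_{w,k}$.
\end{thm}

In \cite{GPT} the order is the opposite one. The operators $D$ and $E$ are first
obtained from the two Casimir elements by a long computation in coordinates,
and the system is then solved by power series. The analysis is complete for
$n\ge0$, and the solutions are listed for $\ell\le2$. The hypergeometric form for
general $\ell$ is stated there as Conjectures 11.1 and 11.2, after computer checks
for $\ell\le10$. Theorem \ref{main2} and the remarks in Sections \ref{hyper} and
\ref{operators} prove these conjectures, with the proviso that $h_i(0)$ cannot be
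factored out when it vanishes. We do not treat the recursion relation of
\cite[Section 12]{GPT}.

Rom\'an and Tirao \cite{RT} later described the spherical functions of all types
by conjugating $D$ to an operator of the matrix hypergeometric kind introduced
in \cite{T2}. Pacharoni and Tirao \cite{PT} extended this method to certain
types for $\SU(n+1)$. Van Pruijssen and Rom\'an \cite{vPR} obtain the
hypergeometric operator from the spherical functions of lowest degree. In these
approaches the spherical functions are found by solving a matrix differential
equation.

There is also a literature on the full matrix coefficients of $\SU(3)$.
Chac\'on and Moshinsky \cite{CM}, and Rowe, Sanders and de Guise \cite{RSG},
express them through $6j$-symbols and matrix coefficients of $\SU(2)$. The work
closest to Theorem \ref{main1} is that of Prakash \cite{Pr}. He generates the
basis vectors by powers of linear forms, as we do, and arrives by Gaussian
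integration at a generating function and a multiple sum.

The harmonic polynomials we use are the classical associated spherical harmonics
of $S^5$; see Koornwinder \cite{Ko} and Folland \cite{Fo}. The simplification
comes from the observation that the projection onto a $K$-type is obtained by
evaluating at suitable points and taking one Taylor coefficient. Thus we need no
integration, no recoupling coefficients, no eigenvector computation and no
separate treatment of negative $n$.

Theorem \ref{main1} is proved in Section \ref{spherical}, and Theorem \ref{main2}
in Sections \ref{onevar} and \ref{hyper}. Sections \ref{operators} and
\ref{bounded} prove Theorem \ref{main3}, and the first two theorems do not depend
on them. No result of \cite{GPT} is used.

\section{Spherical functions}\label{spherical}

A spherical function of type $\pi$ is a continuous map $\Phi:G\to\End(V)$, with
$V$ finite dimensional, such that $\Phi(e)=I$ and
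$$\Phi(g)\Phi(g')=(\dim\pi)\int_K\tr\pi(\kappa^{-1})\,\Phi(g\kappa g')\,d\kappa .$$
It is irreducible if the operators $\Phi(g)$ have no common invariant subspace
other than $0$ and $V$. We use two standard facts.

\begin{enumerate}
\item[i)] (\cite{T}, \cite{GV}) Since $G$ is compact, the classes of irreducible
spherical functions of type $\pi$ correspond bijectively to the classes of
irreducible representations $U$ of $G$ that contain $\pi$. The function attached
to $U$ is the compression of $U(g)$ to the $\pi$-isotypic subspace.
\item[ii)] (\cite[\S13.2]{FH}) Let $x$ be a row vector and $y$ a column vector in
$\CC^3$. Let $\Ha^{p,q}$ be the space of polynomials of bidegree $(p,q)$ in
$(x,y)$ killed by $\Delta=\sum_j\partial_{x_j}\partial_{y_j}$, with the action
$(U(g)f)(x,y)=f(xg,g^{-1}y)$. The spaces $\Ha^{p,q}$, $p,q\ge0$, form a complete
list of inequivalent irreducible representations of $G$, and
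$\dim\Ha^{p,q}=\frac12(p+1)(q+1)(p+q+2)$.
\end{enumerate}

Write $x=(x',x_3)$ and $y=(y',y_3)$. Introduce the column vector $z^\perp=Jz^T$
and the row vector $\zeta^\perp=(J\zeta)^T$. Then
\begin{equation}\label{perp}
zz^\perp=\zeta^\perp\zeta=0,\qquad \zeta^\perp M^*z^\perp=z\widetilde M\zeta .
\end{equation}
Fix $(w,k)\in S$ and let $p=w+a$, $q=v+k$. We define
\begin{align*}
f_\zeta(x,y)&=(x'\zeta)^a(\zeta^\perp y')^k
\sum_jR_j\,x_3^j\,y_3^{\nu+j}(xy)^{w-j},\\
\rho(f)(z)&=\text{the coefficient of $\sigma^a\tau^k$ in }
f\bigl((\sigma z,1),(\tau z^\perp,1)\bigr).
\end{align*}
Since $f_\zeta$ is homogeneous of degree $\ell$ in $\zeta$, there is a unique
linear map $\iota$ on $V_\pi$ with $\iota((z\zeta)^\ell)=f_\zeta$.

\begin{lem}\label{maps}
We have $K$-equivariant maps $\iota:V_\pi\to\Ha^{p,q}$ and
$\rho:\Ha^{p,q}\to V_\pi$, and $\rho\iota=I$.
\end{lem}

\begin{proof}
If $F$ is homogeneous of total degree $\delta$, then
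$$\Delta\bigl((xy)^eF\bigr)=e(e+2+\delta)(xy)^{e-1}F+(xy)^e\Delta F .$$
The factor $(x'\zeta)^a(\zeta^\perp y')^k$ is harmonic because
$\zeta^\perp\zeta=0$. Hence $\Delta f_\zeta=0$ follows from the relation
$(w-j)(N+1+j)R_j+(j+1)(\nu+j+1)R_{j+1}=0$, which is clear from the definition of
$R_j$.

An element $\kappa\in K$ sends $(x',x_3,y',y_3)$ to
$(x'A,\,x_3/\det A,\,A^{-1}y',\,y_3\det A)$. Moreover
$\zeta^\perp A^{-1}=(A\zeta)^\perp/\det A$ and
$A^{-1}z^\perp=(zA)^\perp/\det A$. Therefore
$U(\kappa)f_\zeta=(\det A)^{\nu-k}f_{A\zeta}$. The only monomials that contribute
to $\rho$ have degree $w$ in $x_3$, degree $v$ in $y_3$ and degree $k$ in $y'$, so
$\rho(U(\kappa)f)(z)=(\det A)^{v-w-k}\rho(f)(zA)$. Both exponents equal $n$.

At the points used to define $\rho$ we have $xy=1$ and
$\zeta^\perp z^\perp=z\zeta$. Thus $\rho(f_\zeta)=R(1,1)(z\zeta)^\ell$. Finally,
taking a $w$-th difference of binomial coefficients,
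$$\frac{R(1,1)}C=\frac{(w+\ell+1)!}{w!}\sum_j(-1)^j\binom wj\binom{N+j}{w+\ell+1}
=\frac{(w+\ell+1)!}{w!}(-1)^w\binom N{\ell+1}.$$
So $R(1,1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $(p,q)$. For each pair $0\le a\le p$, $0\le k\le q$, the lemma embeds
$\pi_{n,\ell}$ in $\Ha^{p,q}$, where $\ell=a+k$ and $n=q-p+a-2k$. These
representations are pairwise inequivalent. Their dimensions add up to
$\sum(a+k+1)=\dim\Ha^{p,q}$, so $\Ha^{p,q}$ is their direct sum.

It follows that the representations containing a given $\pi_{n,\ell}$ are indexed
by $S$. By Schur's lemma $\rho$ kills the other summands, so the corresponding
spherical function is $\Phi_{w,k}(g)=\rho\,U(g)\,\iota$.

Now $xy$ is $G$-invariant and $g^{-1}=g^*$. Hence the value of $U(g)f_\zeta$ at
$\bigl((\sigma z,1),(\tau z^\perp,1)\bigr)$ is
$$(\sigma\,zA\zeta+\eta\zeta)^a\,
(\tau\,\zeta^\perp A^*z^\perp+\zeta^\perp\eta^*)^k\,
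R\bigl(g_{33}+\sigma\,z\xi,\ \overline g_{33}+\tau\,\xi^*z^\perp\bigr).$$
Expand $R$ by Taylor's formula and take the coefficient of $\sigma^a\tau^k$. Since
$(z\xi)(\eta\zeta)=zB\zeta$ and
$(\zeta^\perp\eta^*)(\xi^*z^\perp)=\zeta^\perp B^*z^\perp$, we obtain
\eqref{closed} from \eqref{perp}.
\end{proof}

\section{Reduction to one variable}\label{onevar}

Let $c=\cos\theta$. At $g=g_\theta$ the matrices $A,B,\widetilde A,\widetilde B$
are diagonal, with diagonals $(c,1)$, $(t-1,0)$, $(1,c)$, $(0,t-1)$. So the right
hand side of \eqref{closed} is a polynomial in $X=z_1\zeta_1$ and
$Y=z_2\zeta_2$. This shows that $\Phi_{w,k}(g_\theta)$ is diagonal, and that
\begin{multline}\label{gen}
\sum_i\binom\ell ic^{n_i}h_i(t)X^{\ell-i}Y^i
=\sum_{r,s}\binom ar\binom ks(t-1)^{r+s}R^{(r,s)}(c,c)\\
\times X^rY^s(cX+Y)^{a-r}(X+cY)^{k-s}.
\end{multline}

To extract the coefficient of $X^{\ell-i}Y^i$, choose $cX$ in $e-r$ of the factors
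$cX+Y$, and choose $cY$ in $e'-s$ of the factors $X+cY$. Accordingly, let
$\sum^{(i)}$ denote summation over
$$0\le r\le e\le a,\qquad 0\le s\le e'\le k,\qquad e-e'=a-i,$$
and put
$$M=\binom ar\binom ks\binom{a-r}{e-r}\binom{k-s}{e'-s}.$$
In this range $e'\le m=\min(i,k)$ and $n_i=\nu+e-e'$.

\begin{prop}\label{entries}
We have
$$h_i=C\binom\ell i^{-1}{\sum}^{(i)}\frac{(-1)^sM}{r!\,s!}\;
t^{e'-s}(1-t)^{r+s}\,\langle w-r,\,N+r,\,\nu+r-s;\,1\rangle .$$
\end{prop}

\begin{proof}
By \eqref{gen},
$$\binom\ell ic^{n_i}h_i={\sum}^{(i)}M\,c^{e+e'-r-s}(t-1)^{r+s}R^{(r,s)}(c,c).$$
Differentiating $R$ term by term and replacing $j$ by $j+r$ gives
$$R^{(r,s)}(c,c)=\frac{(-1)^rC}{r!\,s!}\,c^{\nu+r-s}\,
\langle w-r,\,N+r,\,\nu+r-s;\,1\rangle .$$
The total power of $c$ is $e+e'+\nu-2s=n_i+2(e'-s)$.
\end{proof}

\section{The generalized hypergeometric functions}\label{hyper}

We shall see that each single term in Proposition \ref{entries} already has the
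form required by Theorem \ref{main2}. The reason is the following identity.

\begin{lem}\label{diff}
For $\beta\ge1$ we have
$(1-t)\langle\alpha,\beta,\gamma;P\rangle
=\langle\alpha+1,\beta-1,\gamma;P^+\rangle$, where
$$P^+(j)=(\beta+j)(\alpha+1-j)P(j)+j(\gamma+j)P(j-1).$$
If $P$ is monic of degree $\delta$, then $\deg P^+\le\delta+1$, and the coefficient
of $j^{\delta+1}$ in $P^+$ is $-(\beta-\alpha-\gamma-1+\delta)$.
\end{lem}

\begin{proof}
Compare the coefficients of $t^j$, using $1/(x-1)!=x/x!$, which holds for all
$x\in\ZZ$. In $P^+$ the terms of degree $\delta+2$ cancel, and the next
coefficient is $(\alpha+1-\beta)+(\gamma-\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply the lemma $r+s$ times to $\langle w-r,N+r,\nu+r-s;1\rangle$. The number
$\beta-\alpha-\gamma-1+\delta$ starts at $\ell+r+s$ and drops by one at each step.
We obtain
$$(1-t)^{r+s}\langle w-r,N+r,\nu+r-s;1\rangle
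=\langle w+s,N-s,\nu+r-s;Q_{rs}\rangle,$$
where $Q_{rs}$ has degree $r+s$ and leading coefficient
$(-1)^{r+s}(\ell+r+s)!/\ell!$. After multiplication by $t^{e'-s}$, the coefficient
of $t^j$ is
$$\frac{(-1)^{j+e'+s}\,(N-e'+j)!\;Q_{rs}(j-e'+s)}
{(w+e'-j)!\,(j-e'+s)!\,(n_i+j-e+r)!}.$$
Each of the four factorials differs from the corresponding one in
$\langle w+m,N-m,n_i;\,\cdot\,\rangle$ by a falling factorial
$\ff xb=x(x-1)\cdots(x-b+1)$. Hence $h_i=C\langle w+m,N-m,n_i;P_i\rangle$ with
\begin{multline}\label{Pi}
P_i(j)=\binom\ell i^{-1}{\sum}^{(i)}\frac{(-1)^{e'}M}{r!\,s!}\,
\ff{N-e'+j}{m-e'}\,\ff{w+m-j}{m-e'}\\
\times\ff j{e'-s}\,\ff{n_i+j}{e-r}\,Q_{rs}(j-e'+s).
\end{multline}
Every term has degree $2(m-e')+e+e'=2m+\ell-k-i=d$.

We next check that the leading terms do not cancel. The coefficient of $j^d$ in
$(-1)^m\binom\ell iP_i$ is $\sum^{(i)}(-1)^{r+s}M\,(\ell+r+s)!/(\ell!\,r!\,s!)$.
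This is the coefficient of $X^{\ell-i}Y^i$ in
$$\Lambda=\sum_{r,s}\binom ar\binom ks\frac{(\ell+r+s)!}{\ell!\,r!\,s!}
(-X)^r(-Y)^s(X+Y)^{\ell-r-s}.$$
Put $X=1-Y$, and let $i_1,i_2\ge0$ with $i_1+i_2=\ell-1$. The beta integral gives
$$\ell!\int_0^1X^{i_1}Y^{i_2}\Lambda\,dY
=\sum_r(-1)^r\binom ar\frac{(i_1+r)!}{r!}\;\cdot\;
\sum_s(-1)^s\binom ks\frac{(i_2+s)!}{s!}.$$
The first factor vanishes if $i_1<a$ and the second if $i_2<k$, and one of these
inequalities holds. Thus $\Lambda$ is orthogonal on $[0,1]$ to all polynomials of
degree less than $\ell$. So it is a multiple of the Legendre polynomial
$\sum_i(-1)^i\binom\ell i^2X^{\ell-i}Y^i$. Setting $Y=0$, the multiple is
$\sum_r(-1)^r\binom ar\binom{\ell+r}\ell=(-1)^a\binom\ell k$. Therefore the
coefficient of $j^d$ in $P_i$ is
$(-1)^{m+a+i}\binom\ell k\binom\ell i\ne0$.

It remains to pass to hypergeometric notation. If $\alpha,\gamma\ge0$, then
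$$\langle\alpha,\beta,\gamma;P\rangle=\frac{\beta!}{\alpha!\,\gamma!}
\sum_j\frac{(-\alpha)_j(\beta+1)_j}{j!\,(\gamma+1)_j}\,P(j)\,t^j .$$
If also $P(0)\neq0$, then $P(j)=P(0)\prod_b(s_b+j)/s_b$, where the $-s_b$ are the
zeros of $P$. This proves \eqref{pFq}. The other cases reduce to this one by
shifting the index of summation:
\begin{align*}
\langle\alpha,\beta,\gamma;P\rangle
&=(-t)^{-\gamma}\langle\alpha+\gamma,\beta-\gamma,-\gamma;P(j-\gamma)\rangle
&&\text{if }\gamma<0,\\
\langle\alpha,\beta,\gamma;P\rangle
&=-t\,\langle\alpha-1,\beta+1,\gamma+1;P(j+1)/(j+1)\rangle
&&\text{if }P(0)=0 .
\end{align*}
The second shift lowers the degree of $P$, so it is used at most $d$ times. The
first parameter stays nonnegative, because $h_i(1)=1$ and so $h_i\ne0$.
\end{proof}

\rmk{Remark} The hypothesis $h_i(0)\ne0$ in \eqref{pFq} cannot be dropped, even
for $n\ge0$. For $(n,\ell)=(0,2)$ and $(w,k)=(0,1)$ we have $R=u'$, and
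\eqref{gen} gives $h_1=t$. In such a case Conjecture 11.2 of \cite{GPT} has to be
read as the equality $h_i=C\langle w+m,N-m,n_i;P_i\rangle$.

\section{The differential operators $D$ and $E$}\label{operators}

The matrix units act on polynomials by
$E_{ij}=x_i\partial_{x_j}-y_j\partial_{y_i}$. With $i,j$ running over $\{1,2\}$,
consider
$$\Omega=-\sum_iE_{3i}E_{i3},\qquad
\Omega'=3\sum_{i,j}E_{3i}E_{j3}E_{ij}+\Omega\,(2E_{11}+2E_{22}-E_{33}).$$
Every index is contracted, so these operators commute with $K$. Hence they act
by scalars on $\iota(V_\pi)$. Let $f_i=\iota(u_i)$. Then
$$E_{12}f_i=if_{i-1},\qquad E_{21}f_i=(\ell-i)f_{i+1},\qquad
(E_{11}-E_{33})f_i=n_if_i,$$
and, from the weight of $f_i$,
\begin{multline}\label{Omega}
\Omega'f_i=-(n-\ell+3i)E_{31}E_{13}f_i-(n+2\ell-3i)E_{32}E_{23}f_i\\
+3E_{32}E_{13}E_{21}f_i+3E_{31}E_{23}E_{12}f_i .
\end{multline}

\begin{lem}\label{scalars}
On $\iota(V_\pi)$ the operators $\Omega$ and $\Omega'$ act by the numbers
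$\lambda$ and $\mu$ of \eqref{eig}.
\end{lem}

\begin{proof}
We may compute modulo the invariant polynomial $xy$. Then $f_0$ becomes a nonzero
multiple of $F=x_1^ay_2^kx_3^wy_3^v$. Put $X_i=x_iy_i/(x_3y_3)$. We have
$E_{12}F=0$ and
\begin{align*}
E_{31}E_{13}F&=\bigl(w(a+1)-wvX_1\bigr)F,\\
E_{32}E_{23}F&=\bigl(w+k(v+1)-wvX_2\bigr)F,\\
E_{32}E_{13}E_{21}F&=\bigl(aw-k(v+1)+wv(kX_1-aX_2)\bigr)F .
\end{align*}
Since $X_1+X_2\equiv-1$, the scalar for $\Omega$ is
$-w(a+2)-k(v+1)-wv=\lambda$. In \eqref{Omega} with $i=0$, both $X_1$ and $X_2$ get
the coefficient $(n-\ell+3k)wv$. Collecting terms, the scalar for $\Omega'$ is
$(n-\ell+3k)\lambda+3k(a+1)(w-v-1)=\mu$.
\end{proof}

We compute the radial parts by the usual device of conjugating elements of the
Lie algebra of $K$ by $g_\theta$; see for instance \cite{CaM}. For
$f\in\Ha^{p,q}$ let $[f]_i$ be the coefficient of $u_i$ in $\rho(U(g_\theta)f)$.
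Thus $[f_i]_i=c^{n_i}h_i$. In this section $c=\cos\theta$, $s=\sin\theta$, and
primes denote $d/dt$.

\begin{prop}\label{radial}
For $H=H_{w,k}$ we have $[\Omega f_i]_i=c^{n_i}(DH)_i$ and
$[\Omega'f_i]_i=c^{n_i}(EH)_i$.
\end{prop}

\begin{proof}
The map $Z\mapsto g_\theta^{-1}Zg_\theta$ sends $E_{12}$ to $cE_{12}+sE_{32}$ and
$E_{21}$ to $cE_{21}+sE_{23}$. It sends $E_{11}-E_{33}$ to
$\cos2\theta\,(E_{11}-E_{33})+\sin2\theta\,(E_{13}+E_{31})$. Also
$\partial_\theta[f]_i=[(E_{13}-E_{31})f]_i$. Since $\rho$ is $K$-equivariant, we
get
\begin{align}
s[E_{32}f]_i&=(i+1)[f]_{i+1}-c[E_{12}f]_i,\label{r1}\\
s[E_{23}f]_i&=(\ell-i+1)[f]_{i-1}-c[E_{21}f]_i .\label{r2}
\end{align}
If $(E_{11}-E_{33})f=\varepsilon f$, we also get
\begin{equation}\label{r3}
2[E_{13}f]_i=(\partial_\theta+\omega)[f]_i,\qquad
2[E_{31}f]_i=(-\partial_\theta+\omega)[f]_i,
\end{equation}
where $\omega=(n_i-\varepsilon\cos2\theta)/\sin2\theta$. From \eqref{r3} and
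\eqref{r2},
\begin{equation}\label{first}
[E_{13}f_i]_i=-sc^{n_i+1}h_i',\qquad
[E_{23}f_{i-1}]_i=-sc^{n_i+1}(\ell-i+1)\frac{h_i-h_{i-1}}{1-t}.
\end{equation}

Both $E_{13}f_i$ and $E_{23}f_{i-1}$ have $\varepsilon=n_i+2$. For this value of
$\varepsilon$, if $[f]_i=-sc^{n_i+1}\psi(t)$, then \eqref{r3} reads
$$[E_{31}f]_i=-c^{n_i}\bigl(t(1-t)\psi'+(n_i+1-(n_i+2)t)\psi\bigr).$$
Therefore
\begin{align*}
[E_{31}E_{13}f_i]_i&=-c^{n_i}(D_1H)_i,\\
[E_{31}E_{23}E_{12}f_i]_i
&=c^{n_i}b_{i-1}\bigl(t(h_{i-1}'-h_i')+(n_i+1)(h_{i-1}-h_i)\bigr).
\end{align*}
Next, $E_{12}E_{23}f_i=E_{13}f_i+iE_{23}f_{i-1}$ and
$E_{12}E_{13}f_{i+1}=(i+1)E_{13}f_i$. So \eqref{r1} and \eqref{first} give
\begin{align*}
[E_{32}E_{23}f_i]_i&=-c^{n_i}(D_2H)_i,\\
[E_{32}E_{13}E_{21}f_i]_i&=c^{n_i}b_i(th_i'-h_{i+1}').
\end{align*}
Now substitute in the definition of $\Omega$ and in \eqref{Omega}.
\end{proof}

Lemma \ref{scalars} and Proposition \ref{radial}, together with
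$\Phi_{w,k}(e)=I$, prove the first half of Theorem \ref{main3}.

\rmk{Remark} Let $n\ge0$ and $H=H_{w,k}$. If $H$ vanished to order $j\ge1$ at
$t=0$, the coefficient of $t^{j-1}$ in $DH=\lambda H$ would give
$j(j+n_i)h_i^{(j)}(0)=0$ for all $i$, which is impossible. So $H(0)\ne0$. At $t=0$
the equation $DH=\lambda H$ expresses $H'(0)$ in terms of $H(0)$. Substituting in
$(EH)(0)$ gives $L(\lambda)H(0)$, where $L(\lambda)$ is the matrix of
\cite[Section 10]{GPT}. Hence $H(0)$ is an eigenvector of $L(\lambda)$ with
eigenvalue $\mu$. This is the remaining assertion of Conjecture 11.2 of
\cite{GPT}, where the factor $n+k+1$ in $\mu$ is omitted by a misprint.

\section{The bounded eigenfunctions of $D$ and $E$}\label{bounded}

By the Peter--Weyl theorem, the $\Phi_{w,k}$ form an orthogonal basis, for the
inner product $\int_G\tr(\Phi\Psi^*)\,dg$, of the square integrable functions
satisfying $\Phi(\kappa g\kappa')=\pi(\kappa)\Phi(g)\pi(\kappa')$; see
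\cite[Section 2]{vPR}. For $0<\theta<\pi/2$, the relation
$\kappa g_\theta\kappa'=g_\theta$ forces $\kappa$ to be diagonal and
$\kappa'=\kappa^{-1}$. So any bounded continuous diagonal function of $\theta$
extends to such a $\Phi$.

The last column of $g$ is uniformly distributed on $S^5$, so $t=|g_{33}|^2$ has
density $2(1-t)$. It follows that the $H_{w,k}$ form a complete orthogonal system
for
$$(H,\hat H)=\sum_i\int_0^1h_i\,\overline{\hat h_i}\,(1-t)\,t^{n_i}\,dt .$$

\begin{proof}[Proof of the converse in Theorem \ref{main3}]
Let $DH=\lambda H$ and $EH=\mu H$, with every $\varphi_i=t^{n_i/2}h_i$ bounded.
Let $\hat H$ be one of the real functions $H_{w,k}$, with $D\hat H=\hat\lambda\hat H$.
By \eqref{gen}, $\hat\varphi_i=t^{n_i/2}\hat h_i$ is a polynomial in $\sqrt t$. Put
$$W_i=t(1-t)^2(\varphi_i'\hat\varphi_i-\varphi_i\hat\varphi_i'),\qquad
Z_i=b_i\sqrt t\,(\varphi_{i+1}\hat\varphi_i-\varphi_i\hat\varphi_{i+1}).$$
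The derivative terms of $(1-t)t^{n_i}(DH)_i$ add up to
$\bigl((1-t)^2t^{n_i+1}h_i'\bigr)'$. Therefore
\begin{equation}\label{green}
W_i'=(\lambda-\hat\lambda)(1-t)\varphi_i\hat\varphi_i-Z_i+Z_{i-1}.
\end{equation}
The right hand side is bounded, so $W_i$ has limits at $0$ and $1$. These limits
vanish. Indeed, in
$$(\varphi_i\hat\varphi_i)'=\frac{W_i}{t(1-t)^2}+2\varphi_i\hat\varphi_i'$$
the last term is integrable, so a nonzero limit would make
$\varphi_i\hat\varphi_i$ unbounded. Summing \eqref{green} over $i$ and integrating,
we get $(\lambda-\hat\lambda)(H,\hat H)=0$.

By completeness, $H$ is a linear combination of the finitely many $H_{w,k}$ whose
$D$-eigenvalue is $\lambda$. Applying $E$, we see that only those with
$E$-eigenvalue $\mu$ occur. Finally, \eqref{eig} gives the identity
\begin{multline*}
(n-\ell+3x)\lambda-3x(\ell-x+1)(n+x+1)-\mu\\
=3(x+v+1)(x-k)(x-w-\ell-1)
\end{multline*}
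in the indeterminate $x$. Its roots satisfy $-v-1<k<w+\ell+1$. So $(\lambda,\mu)$
determines $(w,k)$, and only one $H_{w,k}$ occurs.
\end{proof}

\end{document}
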